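\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\QD}{\mathcal Q}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
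\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphism groups of evolution algebras]{Evolution algebras\\and their algebraic groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is called an evolution algebra if it has a basis in which distinct
vectors multiply to zero. Every finite group is known to be the automorphism
group of a finite-dimensional evolution algebra. Kaygorodov, Mart\'in
Gonz\'alez, and Viruel asked whether the same is true for the group of real
points of every real linear algebraic group. We show that it is not, already
for $\SO_2$ and $\SL_2$. We then characterize the algebraic groups that occur
for non-degenerate evolution algebras over any field of characteristic zero.
For arbitrary evolution algebras, we classify the reductive automorphism
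groups over an algebraically closed field of characteristic zero and the
compact automorphism groups over the real numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero and let $A$ be a
finite-dimensional, not necessarily associative, algebra over~$\kk$. One calls
$A$ an \textit{evolution algebra} if it admits a \textit{natural basis}, that
is, a basis $e_1, \ldots, e_n$ with $e_p e_q = 0$ for all $p \ne q$. Such an
algebra is \textit{non-degenerate} if its annihilator $\Ann A$ is zero and
\textit{perfect} if $A^2 = A$. Evolution algebras were introduced by Tian and
Vojt\v{e}chovsk\'y~\cite{TV}; see the monograph~\cite{Ti} and the recent
survey~\cite{KMV}.

The automorphisms of $A$ form a linear algebraic group $\bAut A$, whose group
of $\kk$-points is denoted by $\Aut A$. For general algebras there is no
restriction on this group: by a theorem of Gordeev and Popov~\cite{GP}, every
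linear algebraic group over $\kk$ is the automorphism group of a
finite-dimensional simple algebra.

For evolution algebras, the finite case is well understood. Elduque and Labra
proved that a perfect evolution algebra has a finite automorphism
group~\cite{EL1} and described the corresponding group scheme~\cite{EL2}.
Costoya, Ligouras, Tocino, and Viruel~\cite{CLTV} showed that every finite
group is the automorphism group of a perfect evolution algebra; another proof
is given in~\cite{SZ}, and in~\cite{KMV} the algebra is chosen to be simple.
In positive dimension, the general linear groups and the orthogonal groups are
known to occur, see~\cite{KMV}. This leads to two problems, the first of which
is Question~31 of~\cite{KMV}:
\begin{enumerate}[label=\textup{(Q\arabic*)},ref=\textup{Q\arabic*}]
\item \label{Q1}
given a linear algebraic group $G$ over~$\RR$, is there a finite-dimensional
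real evolution algebra $A$ such that $\Aut A$ and $G(\RR)$ are isomorphic as
abstract groups?

\item \label{Q2}
which algebraic groups are of the form $\bAut A$ for an evolution
algebra~$A$?
\end{enumerate}

We answer (\ref{Q1}) in the negative. If a connected Lie group is abstractly
isomorphic to the automorphism group of a real evolution algebra, then it is
torsion-free and solvable of derived length at most~$3$
(Corollary~\ref{crl_answer}). The obstruction is not only a matter of
connected components. Modulo its radical, the identity component of $\bAut A$
has only orthogonal factors and at most one further factor, which is of
type~$\mathsf A$. Moreover, the unipotent radical of $\bAut A$ is nilpotent of
class at most~$4$ (Theorem~\ref{thm_structure}).

Most of the paper concerns~(\ref{Q2}), which we solve in three situations.
\begin{itemize}
\item
Theorem~\ref{thm_realization} gives a necessary and sufficient condition for a
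group to be the automorphism group of a non-degenerate evolution algebra
over~$\kk$.

\item
Theorem~\ref{thm_reductive} lists the reductive groups, connected or not, that
occur for arbitrary evolution algebras over an algebraically closed field. The
connected ones are $\GL_d$ and the products
$\SO_{m_1} \times \ldots \times \SO_{m_r} \times \Gm^s$ with all $m_i \ge 3$
odd and $s \ge r$.

\item
Theorem~\ref{thm_compact} lists the compact Lie groups that occur for
arbitrary real evolution algebras. They are the semidirect products of a
product of orthogonal groups with a finite group permuting the factors.
\end{itemize}
The groups that are non-reductive and require a degenerate algebra are subject
to Theorem~\ref{thm_structure}, but we do not classify them.

Our starting point is the decomposition of an evolution algebra into blocks,
obtained by collecting the vectors of a natural basis whose squares are
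proportional. This decomposition is not new: it appears in the work of Boudi,
Cabrera Casado, and Siles Molina~\cite{BCS} and, for non-degenerate algebras,
underlies the classification method of Calder\'on, Fern\'andez Ouaridi, and
Kaygorodov~\cite{CFK}. We reprove the facts about it that we use. In the
existence proofs, a group is first written as the stabilizer of some tensors
and the tensors are then built into a multiplication. This general plan is
that of~\cite{GP}, and the use of a graph to make an evolution algebra rigid
comes from~\cite{CLTV}. The additional ingredient needed here is a family of
split quadratic blocks that forces the scaling factors of an automorphism to
multiply in a prescribed way.

In \S\,\ref{sect_data} we introduce quadratic data and two groups attached to
them. In \S\,\ref{sect_structure} we describe $\bAut A$ in these terms and
answer~(\ref{Q1}). Evolution algebras with a prescribed automorphism group are
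constructed in \S\,\ref{sect_realization}. Reductive and compact groups are
treated in \S\,\ref{sect_reductive}, and \S\,\ref{sect_further} comments on
the cases not covered by our results.

\medskip

\textbf{Notation and conventions.}

Vector spaces and algebras are finite-dimensional, except for algebras of
regular functions. Algebraic groups are linear, and all groups, subgroups,
homomorphisms, and modules are defined over~$\kk$. By an element of an
algebraic group we mean a point over an algebraic closure~$\overline\kk$; when
it acts on a vector space, scalars are tacitly extended. Since the
characteristic is zero, a bijective homomorphism of algebraic groups is an
isomorphism. Reductive groups are not assumed to be connected.

$G^0$ is the identity component of an algebraic group~$G$;

$G(\kk)$ is the group of $\kk$-points of~$G$;

$\rad b$ is the radical of a symmetric bilinear form~$b$;

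$\Or(V)$ and $\GO(V)$ are the groups of isometries and of similitudes of a
space $V$ with a non-degenerate symmetric bilinear form;

$\Or(m)$ is the compact orthogonal group of~$\RR^m$;

$\langle X \rangle$ is the linear span of a set~$X$.

\section{Quadratic data} \label{sect_data}

\subsection{The groups $\Gamma(\QD)$ and $K(\QD)$} \label{subsec_groups}

\begin{definition}
A \textit{quadratic datum} is a triple $\QD = (E, (b_i)_{i \in I}, W)$ in
which $E$ is a vector space, $W \subset E$ is a subspace, and
$(b_i)_{i \in I}$ is a finite family of nonzero symmetric bilinear forms
on~$E$ such that the natural map
$$
\pi = (\pi_i)_{i \in I} \colon E \to \bigoplus_{i \in I} V_i,
\qquad V_i = E / \rad b_i,
$$
is surjective. The spaces $V_i$ are the \textit{blocks} of~$\QD$. We put
$E_0 = \Ker \pi$ and call $\QD$ \textit{non-degenerate} if $E_0 = 0$.
\end{definition}

Each block $V_i$ carries the non-degenerate form induced by~$b_i$, which we
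denote by the same letter. For a non-degenerate datum we identify $E$ with the
direct sum of the blocks.

Let $\Gamma(\QD) \subset \GL(E)$ be the subgroup that preserves $W$ and
permutes the lines~$\langle b_i \rangle$. The radicals of the forms are
pairwise distinct. Hence each $g \in \Gamma(\QD)$ determines a permutation
$\sigma$ of $I$ and nonzero scalars~$\lambda_i$, the \textit{multipliers}
of~$g$, such that
\begin{equation} \label{eqn_multipliers}
b_{\sigma(i)}(gx, gy) = \lambda_i b_i(x, y)
\qquad \text{for all } x, y \in E \text{ and } i \in I.
\end{equation}
In particular, $g$ preserves $E_0$ and induces similitudes
$V_i \to V_{\sigma(i)}$.

Let $\Lambda$ be a vector space with basis $(\ell_i)_{i \in I}$. The formula
$$
g \ell_i = \lambda_i \ell_{\sigma(i)}
$$
makes $\Lambda$ a $\Gamma(\QD)$-module; it is the module structure for which
the map $(x, y) \mapsto \sum_i b_i(x, y) \ell_i$ is equivariant. We define
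$K(\QD)$ to be the kernel of the action of $\Gamma(\QD)$ on
$W \oplus \Lambda$. Thus $K(\QD)$ consists of the elements of $\GL(E)$ that
preserve every form $b_i$ and fix every vector of~$W$.

\subsection{A Levi decomposition of $K(\QD)$} \label{subsec_Levi}

For $i \in I$ put $W_i = \pi_i(W)$ and let $W_i^\perp$ be the orthogonal
complement of $W_i$ in~$V_i$. Set
$$
R_i = W_i \cap W_i^\perp, \qquad N_i = W_i^\perp / R_i, \qquad
N = \bigoplus_{i \in I} N_i, \qquad N_0 = E_0 / (E_0 \cap W).
$$
The form $b_i$ induces a non-degenerate form on~$N_i$. The group $\Gamma(\QD)$
acts on $N_0$ and on~$N$, an element with permutation $\sigma$ taking $N_i$
to~$N_{\sigma(i)}$. We obtain a homomorphism
$$
\theta \colon K(\QD) \to L(\QD) = \GL(N_0) \times \prod_{i \in I} \Or(N_i).
$$
Its kernel is denoted by~$U(\QD)$.

\begin{proposition} \label{prop_Levi}
For every quadratic datum~$\QD$:
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
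\item \label{Levi_a}
$\theta$ has a homomorphic section;

\item \label{Levi_b}
$U(\QD)$ is unipotent of nilpotency class at most~$4$, and of class at most
$2$ if $N_0 = 0$ and $N = 0$;

\item \label{Levi_c}
if $U(\QD)$ is trivial and $E_0 \ne 0$, then $E = E_0 + W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{Levi_a}) Write $W = (E_0 \cap W) \oplus W'$ and choose a complement $E'$
to $E_0$ in~$E$ that contains~$W'$. We identify $E'$ with $\bigoplus_i V_i$
by means of~$\pi$, so that $W' \subset \bigoplus_i W_i$. Realize $N_i$ as a
complement to $R_i$ in~$W_i^\perp$. Then $V_i = N_i \oplus N_i^\perp$ and
$W_i \subset N_i^\perp$. Realize $N_0$ as a complement to $E_0 \cap W$
in~$E_0$. We get
$$
E = N_0 \oplus \bigoplus_{i \in I} N_i \oplus
\Bigl( (E_0 \cap W) \oplus \bigoplus_{i \in I} N_i^\perp \Bigr),
$$
where the summand in parentheses contains~$W$. Letting $L(\QD)$ act naturally
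on $N_0$ and the $N_i$ and trivially on that summand, we obtain a section.

(\ref{Levi_b}) Consider the flag
$$
E \supset \pi^{-1}\Bigl(\bigoplus_i W_i^\perp\Bigr) \supset
\pi^{-1}\Bigl(\bigoplus_i R_i\Bigr) \supset E_0 \supset E_0 \cap W \supset 0.
$$
An element $g \in K(\QD)$ acts on $V_i$ by an isometry that fixes $W_i$
pointwise. Hence it is trivial on $R_i \subset W_i$ and on
$V_i / W_i^\perp \simeq W_i^*$. It is also trivial on $E_0 \cap W$. The two
remaining successive quotients of the flag are $N$ and~$N_0$. Therefore
$U(\QD)$ acts trivially on all five successive quotients, which bounds its
class by~$4$. If $N_0 = 0$ and $N = 0$, at most three of the quotients are
nonzero and the bound becomes~$2$.

(\ref{Levi_c}) If $\psi \colon E \to E_0$ is a linear map vanishing on
$E_0 + W$, then $1 + \psi \in U(\QD)$. A nonzero such map exists whenever
$E_0 \ne 0$ and $E_0 + W \ne E$.
\end{proof}

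\section{The automorphism group of an evolution algebra}
\label{sect_structure}

\subsection{Blocks and structure vectors}

Let $\QD = (E, (b_i)_{i \in I}, W)$ be a quadratic datum and let
$(u_i)_{i \in I}$ be nonzero, pairwise non-proportional vectors spanning~$W$.
We call them \textit{structure vectors} and define a multiplication on $E$ by
\begin{equation} \label{eqn_product}
xy = \sum_{i \in I} b_i(x, y) u_i.
\end{equation}
Put $E_i = \pi^{-1}(V_i)$.

\begin{lemma}[compare with \cite{BCS, CFK}] \label{lemma_blocks}
Formula~\eqref{eqn_product} defines an evolution algebra $A$ with $A^2 = W$
and $\Ann A = E_0$. Every evolution algebra is obtained in this way. For
$x \in A$ one has
\begin{equation} \label{eqn_xA}
xA = \langle u_i \mid \pi_i(x) \ne 0 \rangle,
\end{equation}
and this remains true after any extension of scalars.
\end{lemma}

\begin{proof}
Lift an orthogonal basis of each $V_i$ to $E_i$ and add a basis of~$E_0$. The
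result is a natural basis. The linear functions $b_i(x, \cdot)$ with
$\pi_i(x) \ne 0$ are linearly independent because $\pi$ is surjective. This
gives~\eqref{eqn_xA}, and hence the formulas for $A^2$ and $\Ann A$.

Conversely, let $e_1, \ldots, e_n$ be a natural basis of an algebra~$A$.
Choose one nonzero vector $u_i$ on each of the distinct lines spanned by the
nonzero squares~$e_p^2$. Let $b_i$ be the form that is diagonal in this basis
and satisfies $e_p^2 = b_i(e_p, e_p) u_i$ if $e_p^2 \in \langle u_i \rangle$
and $b_i(e_p, e_p) = 0$ otherwise. Then $(A, (b_i), A^2)$ is a quadratic datum
and \eqref{eqn_product} holds.
\end{proof}

\begin{proposition} \label{prop_aut}
Let $A$ be given by~\eqref{eqn_product}. Then $\bAut A$ consists of the
elements $g \in \Gamma(\QD)$ whose permutation $\sigma$ and multipliers
$\lambda_i$ satisfy
\begin{equation} \label{eqn_aut}
g u_i = \lambda_i u_{\sigma(i)} \qquad \text{for all } i \in I.
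\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn_multipliers} and~\eqref{eqn_product}, such elements are
automorphisms.

Conversely, let $g \in \bAut A$. It preserves $W = A^2$ and $E_0 = \Ann A$. We
may assume $I \ne \varnothing$. The structure vectors are pairwise
non-proportional, so \eqref{eqn_xA} yields
$$
\lbrace x \mid \dim xA \le 1 \rbrace = \bigcup_{i \in I} E_i.
$$
The subspaces $E_i$ are the irreducible components of this set. Hence
$g E_i = E_{\sigma(i)}$ for a permutation~$\sigma$. As
$\rad b_i = E_0 + \sum_{j \ne i} E_j$, we also have
$g(\rad b_i) = \rad b_{\sigma(i)}$. For $x, y \in E_i$ the equality
$g(xy) = (gx)(gy)$ reads
$$
b_i(x, y)\, g u_i = b_{\sigma(i)}(gx, gy)\, u_{\sigma(i)}.
$$
Since $b_i$ is nonzero on~$E_i$, there is $\lambda_i \ne 0$ such that
\eqref{eqn_aut} holds and \eqref{eqn_multipliers} holds on~$E_i$. The latter
extends to $E = E_i + \rad b_i$.
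\end{proof}

\subsection{The structure theorem}

\begin{definition}
A module of an algebraic group is \textit{monomial} if it has a basis over
$\kk$ such that the group permutes the lines spanned by the basis vectors. An
algebraic group is \textit{monomial} if it has a faithful monomial module.
\end{definition}

The identity component of a monomial group is a torus, so monomial groups are
reductive.

\begin{theorem} \label{thm_structure}
Let $A$ be an evolution algebra and let $\QD$ be a quadratic datum defining
it. Then $K(\QD)$ is the kernel of the action of $\bAut A$ on~$\Lambda$. Hence
there are normal subgroups
$$
U(\QD) \subset K(\QD) \subset \bAut A
$$
with the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item
$\bAut A / K(\QD)$ is a monomial group;

\item
$K(\QD) \simeq U(\QD) \rtimes \bigl( \GL(N_0) \times \prod_{i \in I}
\Or(N_i) \bigr)$, where $N_0 = 0$ if $A$ is non-degenerate;

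\item
$U(\QD)$ is the unipotent radical of $\bAut A$, and its nilpotency class is at
most~$4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Elements of $K(\QD)$ satisfy~\eqref{eqn_aut} with $\sigma = \mathrm{id}$ and
all $\lambda_i = 1$, so they are automorphisms. Conversely, an automorphism
acting trivially on $\Lambda$ fixes all $u_i$ by~\eqref{eqn_aut} and so lies
in~$K(\QD)$. This proves the first assertion and~(a). Part~(b) is
Proposition~\ref{prop_Levi}(\ref{Levi_a}). The group $U(\QD)$ is normal in
$\Gamma(\QD)$, being the kernel of the action on
$W \oplus \Lambda \oplus N_0 \oplus N$. The quotient $\bAut A / U(\QD)$ is
reductive by (a) and~(b). Now (c) follows from
Proposition~\ref{prop_Levi}(\ref{Levi_b}).
\end{proof}

\begin{corollary}
Over~$\overline\kk$, a Levi subalgebra of the derivation algebra $\Der A$ is a
direct sum of orthogonal Lie algebras and at most one
algebra~$\mathfrak{sl}_d$. In particular, it has no simple ideals of
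exceptional type or of type $\mathsf C_n$ with $n \ge 3$.
\end{corollary}

\begin{example}
The bound $4$ is attained. Let $A$ have a basis $x, n, r, v, c, w$ whose only
nonzero products are $xr = rx = n^2 = r + v$ and $v^2 = w$. This is an
evolution algebra with blocks $\langle x, n, r \rangle$ and
$\langle v \rangle$, with $E_0 = \langle c, w \rangle$ and
$W = \langle r + v, w \rangle$. The Lie algebra of $U(\QD)$ contains the maps
$$
X \colon x \mapsto n,\ n \mapsto -r; \qquad
Y \colon r \mapsto c,\ v \mapsto -c; \qquad
Z \colon c \mapsto w,
$$
which are zero on the remaining basis vectors. The commutator
$[[[Z, Y], X], X] = ZYX^2$ takes $x$ to~$-w$.
\end{example}

\subsection{Abstract automorphism groups over the real numbers}

In this subsection $\kk = \RR$, and isomorphisms of groups are not required to
be continuous.

\begin{theorem} \label{thm_real}
Let $A$ be a real evolution algebra. If the group $\Aut A$ has no proper
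subgroups of finite index, then it is torsion-free and solvable of derived
length at most~$3$.
\end{theorem}

\begin{proof}
By assumption, every homomorphism from $\Aut A$ to a finite group is trivial.
First, every $g \in \Aut A$ has trivial permutation~$\sigma$. Consequently
$\Aut A$ acts on each of the spaces $N_i$, $i \in I$, as well as on~$N_0$.

Suppose that one of these spaces is nonzero. By
Proposition~\ref{prop_Levi}(\ref{Levi_a}), some element of
$K(\QD)(\RR) \subset \Aut A$ acts on it as a reflection. Then the sign of the
determinant on that space is a nontrivial homomorphism
$\Aut A \to \lbrace \pm 1 \rbrace$, a contradiction. Thus $N_0 = 0$ and
$N = 0$, so that $K(\QD) = U(\QD)$ is unipotent of class at most~$2$.

Finally, the signs of the multipliers are homomorphisms to
$\lbrace \pm 1 \rbrace$, hence all multipliers are positive. By
Theorem~\ref{thm_structure} we get an exact sequence
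$$
1 \to U(\QD)(\RR) \to \Aut A \to (\RR_{>0})^I.
$$
Both outer groups are torsion-free. The left one is metabelian and the right
one is abelian.
\end{proof}

\begin{corollary} \label{crl_answer}
A connected Lie group that is abstractly isomorphic to the automorphism group
of a real evolution algebra is torsion-free and solvable of derived length at
most~$3$. In particular, the answer to~\textup{(\ref{Q1})} is negative for
$G = \SO_n$ and $G = \SL_n$ with $n \ge 2$, for $G = \Sp_{2n}$ with $n \ge 1$,
and for the group of unitriangular $n \times n$ matrices with $n \ge 9$.
\end{corollary}

\begin{proof}
A connected Lie group is generated by its one-parameter subgroups. These are
divisible, so they map trivially to every finite group, and
Theorem~\ref{thm_real} applies. For all the listed groups, $G(\RR)$ is
connected (here $\SO_n$ is the compact form). It has torsion in the first
three cases and derived length $\lceil \log_2 n \rceil \ge 4$ in the last one.
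\end{proof}

\section{Realization of algebraic groups} \label{sect_realization}

The aim of this section is the following converse to
Theorem~\ref{thm_structure}.

\begin{theorem} \label{thm_realization}
For an algebraic group~$G$, the conditions below are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{real_1}
$G \simeq \bAut A$ for a non-degenerate evolution algebra~$A$;

\item \label{real_2}
there are a non-degenerate quadratic datum $\QD$ and an embedding
$G \subset \Gamma(\QD)$ such that $G$ contains $K(\QD)$ and $G / K(\QD)$ is
monomial.
\end{enumerate}
\end{theorem}

The implication (\ref{real_1})$\Rightarrow$(\ref{real_2}) is contained in
Theorem~\ref{thm_structure}. Note that in~(\ref{real_2}) the subspace $W$ is
arbitrary: it need not be spanned by one vector per block.

\subsection{Monomial groups}

We shall use two standard facts, whose short proofs we include.

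\begin{lemma} \label{lemma_monomial}
Every module of a monomial group is a quotient of a monomial module. If $\kk$
is algebraically closed, then every algebraic group whose identity component
is a torus is monomial.
\end{lemma}

\begin{proof}
In both cases the group $M$ has a normal diagonalizable subgroup $D$ of finite
index whose characters and cosets are all defined over~$\kk$. Namely, we take
for $D$ the subgroup of diagonal matrices in a faithful monomial module in the
first case, and $D = M^0$ in the second. For a coset $C$ of $D$ and a
character $\chi$ of~$D$, the functions in $\kk[C]$ of weight $\chi$ under right
translations by $D$ form a line. The space $\kk[M]$ is the direct sum of these
lines, and left translations permute the finitely many lines with a
given~$\chi$. So $\kk[M]$ is a direct sum of monomial modules.

Every $M$-module embeds in a finite sum of copies of $\kk[M]$, hence in a
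monomial module. Applying this to the dual module gives the first assertion,
and applying it to a faithful module gives the second.
\end{proof}

\begin{lemma} \label{lemma_tensors}
Let $M \subset \SL(P)$ be a reductive subgroup. Then $M$ is the common
stabilizer in $\GL(P)$ of finitely many tensors in
$\bigoplus_{n \ge 1} P^{\otimes n}$.
\end{lemma}

\begin{proof}
Let $M$ act on $\End P$ by right multiplication. The orbit $gM$ is closed for
every $g \in \GL(P)$, because $M$ is closed in $\SL(P)$ and hence in $\End P$.
By complete reducibility, the invariant polynomials of degree $n \ge 1$ on
$\End P$ are spanned by the functions $x \mapsto \xi(x^{\otimes n} f)$ with
$\xi \in (P^{\otimes n})^*$ and $f \in (P^{\otimes n})^M$. If $g$ fixes all
$M$-invariant tensors, then all invariant polynomials take the same values at
$g$ and at~$1$. Invariants of a reductive group separate closed orbits
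(see~\cite[\S\,4.4]{PV}), so $gM = M$. By noetherianity, finitely many of the
invariant tensors suffice.
\end{proof}

\subsection{The construction} \label{subsec_construction}

From now until the end of the section, $\QD = (E, (b_i)_{i \in I}, W)$ and $G$
are as in Theorem~\ref{thm_realization}(\ref{real_2}). Put $M = G / K(\QD)$.
This group acts faithfully on $W \oplus \Lambda$.

By Lemma~\ref{lemma_monomial}, $W$ is a quotient of a monomial $M$-module. Add
to that module the monomial module~$\Lambda$, and then a one-dimensional module
that makes the determinant trivial. We obtain a monomial $M$-module $P$, with
basis $(p_a)_{a \in S}$, together with
\begin{itemize}
\item
an equivariant surjection $\varphi \colon P \to W$;

\item
an injection $\iota \colon I \to S$ such that $\ell_i \mapsto p_{\iota(i)}$ is
an equivariant embedding $\Lambda \to P$.
\end{itemize}
The module $P$ is faithful and $M \subset \SL(P)$. By
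Lemma~\ref{lemma_tensors}, there are integers $D \ge 1$, $c \ge 2$ and tensors
$$
f_2, \ldots, f_c \in T = P \oplus P^{\otimes 2} \oplus \ldots \oplus
P^{\otimes D}
$$
whose common stabilizer in $\GL(P)$ is~$M$.

Let $\Omega$ be the set of words of lengths $1, \ldots, D$ in the
alphabet~$S$. A word of length one is regarded as different from the
corresponding letter. The tensors
$p_\omega = p_{a_1} \otimes \ldots \otimes p_{a_n}$, where
$\omega = a_1 \ldots a_n \in \Omega$, form a basis of~$T$.

We define a non-degenerate quadratic datum with index set
$$
J = I \sqcup S \sqcup \Omega \sqcup \lbrace 0, 1, \ldots, c \rbrace.
$$
The blocks with indices in $I$ are those of~$\QD$. The new blocks are listed
in Table~\ref{table_blocks}, where the last column gives all nonzero values of
the form on basis vectors, up to symmetry.

\begin{table}[h]
\caption{The additional blocks} \label{table_blocks}
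\begin{tabular}{|c|c|c|}
\hline
Index & Basis & Form \\
\hline
$a \in S$ & $r_a, s_a$ & $b_a(r_a, s_a) = 1$ \\
\hline
$\omega \in \Omega$ & $x_\omega, y_\omega, e_\omega, z_\omega$ &
$b_\omega(x_\omega, y_\omega) = b_\omega(e_\omega, z_\omega) = 1$ \\
\hline
$j \in \lbrace 0, \ldots, c \rbrace$ & $t_j$ & $b_j(t_j, t_j) = 1$ \\
\hline
\end{tabular}
\end{table}

Let $A$ be the direct sum of all the blocks, so that $E \subset A$. Define a
linear injection $\zeta \colon T \to A$ by $\zeta(p_\omega) = z_\omega$. As
structure vectors we take
\begin{align*}
u_i &= s_{\iota(i)} && (i \in I), \\
u_a &= s_a + \varphi(p_a) + \sum_{\omega \text{ ends in } a} y_\omega
&& (a \in S), \\
u_\omega &= z_\omega + \sum_{a \in S,\ \omega a \in \Omega} x_{\omega a}
&& (\omega \in \Omega), \\
u_0 &= t_0 + \sum_{\omega \text{ of length } 1} x_\omega, \\
u_1 &= t_1 + t_0 + \sum_{a \in S} r_a + \sum_{\omega \in \Omega} e_\omega, \\
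u_j &= t_j + t_{j-1} + \zeta(f_j) && (2 \le j \le c).
\end{align*}
They are nonzero and pairwise non-proportional. By Lemma~\ref{lemma_blocks},
formula~\eqref{eqn_product} makes $A$ a non-degenerate evolution algebra. It
is convenient to regard the index $0$ as the empty word. Then every
$\omega \in \Omega$ is uniquely written as $\omega = \omega' a$ with
$\omega' \in \Omega \cup \lbrace 0 \rbrace$ and $a \in S$.

\subsection{Computation of the automorphism group}

Let $g \in G$ and let $m$ be its image in~$M$. Write
$m p_a = \mu_a p_{\tau(a)}$. Extend $\tau$ to words letter by letter and $\mu$
to words multiplicatively, with $\tau(0) = 0$ and $\mu_0 = 1$. We extend $g$
from $E$ to a linear map $\widehat g$ of $A$ that fixes all $t_j$ and acts, for
$a \in S$ and $\omega = \omega' a \in \Omega$, by
\begin{equation} \label{eqn_extension}
\begin{aligned}
r_a &\mapsto r_{\tau(a)}, &
e_\omega &\mapsto e_{\tau(\omega)}, &
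x_\omega &\mapsto \mu_{\omega'} x_{\tau(\omega)}, \\
s_a &\mapsto \mu_a s_{\tau(a)}, &
z_\omega &\mapsto \mu_\omega z_{\tau(\omega)}, &
y_\omega &\mapsto \mu_a y_{\tau(\omega)}.
\end{aligned}
\end{equation}

\begin{lemma} \label{lemma_embedding}
The map $g \mapsto \widehat g$ is an injective homomorphism $G \to \bAut A$.
\end{lemma}

\begin{proof}
This map is a representation of $G$ containing the faithful
representation~$E$. The element $\widehat g$ permutes the blocks by
similitudes. Its multiplier is $\mu_a$ on the block~$a$, $\mu_\omega$ on the
block~$\omega$, and $1$ on the blocks $0, \ldots, c$. Since $\Lambda \to P$ is
equivariant, a block $i \in I$ has multiplier $\mu_{\iota(i)}$ and goes to the
block $i'$ with $\iota(i') = \tau(\iota(i))$.

Condition~\eqref{eqn_aut} for $u_i$, $u_\omega$, $u_0$, and $u_1$ is read off
from~\eqref{eqn_extension}. For $u_a$ we use in addition that
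$g \varphi(p_a) = \mu_a \varphi(p_{\tau(a)})$. For $u_j$ with $j \ge 2$ we use
that $\widehat g \zeta = \zeta m$ and $m f_j = f_j$. So $\widehat g$ is an
automorphism by Proposition~\ref{prop_aut}.
\end{proof}

\begin{proposition} \label{prop_surjective}
Every element of $\bAut A$ has the form $\widehat g$ with $g \in G$.
\end{proposition}

\begin{proof}
Let $h \in \bAut A$ have permutation $\sigma$ and multipliers
$(\lambda_k)_{k \in J}$. Taking block components in~\eqref{eqn_aut}, we get
\begin{equation} \label{eqn_components}
h(\pi_l(u_k)) = \lambda_k\, \pi_{\sigma(l)}(u_{\sigma(k)})
\qquad \text{for all } k, l \in J.
\end{equation}
In particular, $\sigma$ preserves the relation $\pi_l(u_k) \ne 0$.

\textit{Step}~1. One has $\pi_k(u_k) = 0$ exactly for $k \in I$. Outside $I$,
the sets $S$, $\Omega$, and $\lbrace 0, \ldots, c \rbrace$ are distinguished
by the dimensions $2$, $4$, and $1$ of their blocks. So $\sigma$ preserves each
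of the four parts of~$J$, and $hE = E$.

For distinct $k, l \in \lbrace 0, \ldots, c \rbrace$ one has
$\pi_l(u_k) \ne 0$ if and only if $l = k - 1$. Hence $\sigma$ fixes
$0, \ldots, c$. If $h t_j = \nu t_j$, then $\lambda_j = \nu^2$, whereas
\eqref{eqn_components} with $k = l = j$ gives $\lambda_j = \nu$. Thus $h$
fixes $t_j$ and $u_j$ for all $j = 0, \ldots, c$, and $\lambda_j = 1$.

\textit{Step}~2. Formula~\eqref{eqn_components} with $k = 1$, and then with
$k = l$, yields
$$
h r_a = r_{\sigma(a)}, \qquad h e_\omega = e_{\sigma(\omega)}, \qquad
h s_a = \lambda_a s_{\sigma(a)}, \qquad
h z_\omega = \lambda_\omega z_{\sigma(\omega)}.
$$
Let $\omega = \omega' a \in \Omega$. For $(k, l) = (a, \omega)$,
formula~\eqref{eqn_components} shows that $\sigma(\omega)$ ends in $\sigma(a)$
and $h y_\omega = \lambda_a y_{\sigma(\omega)}$. For
$(k, l) = (\omega', \omega)$, it shows that $\sigma(\omega)$ is obtained from
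$\sigma(\omega')$ by appending a letter and
$h x_\omega = \lambda_{\omega'} x_{\sigma(\omega)}$; here we use
$\sigma(\omega) \ne \sigma(\omega')$. Since
$b_\omega(x_\omega, y_\omega) = 1$, we conclude that
\begin{equation} \label{eqn_multiplicative}
\sigma(\omega' a) = \sigma(\omega') \sigma(a), \qquad
\lambda_{\omega' a} = \lambda_{\omega'} \lambda_a.
\end{equation}

\textit{Step}~3. Define $m \in \GL(P)$ by $m p_a = \lambda_a p_{\sigma(a)}$.
By Step~2 and~\eqref{eqn_multiplicative} we have $h \zeta = \zeta m$ on~$T$.
As $h$ fixes $u_j$, $t_j$, and $t_{j-1}$, it follows that $m f_j = f_j$ for
$j = 2, \ldots, c$. Hence $m \in M$.

Choose $g \in G$ mapping to~$m$. Comparing Step~2 with~\eqref{eqn_extension},
we see that $\widehat g^{\,-1} h$ is the identity on all the new blocks.
Replacing $h$ by $\widehat g^{\,-1} h$, we may assume that $h$ itself has this
property.

\textit{Step}~4. Now $h u_a = u_a$ for all $a \in S$, so $h$ fixes all the
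vectors $\varphi(p_a)$, which span~$W$. For $i \in I$,
condition~\eqref{eqn_aut} becomes
$s_{\iota(i)} = \lambda_i s_{\iota(\sigma(i))}$, whence $\sigma(i) = i$ and
$\lambda_i = 1$. Thus the restriction $g'$ of $h$ to $E$ belongs to
$K(\QD) \subset G$, and $h = \widehat{g'}$.
\end{proof}

Lemma~\ref{lemma_embedding} and Proposition~\ref{prop_surjective} show that
$G \simeq \bAut A$. This proves Theorem~\ref{thm_realization}.

\section{Reductive and compact automorphism groups} \label{sect_reductive}

In this section evolution algebras are allowed to be degenerate. The next
lemma disposes of the degenerate ones.

\begin{lemma} \label{lemma_degenerate}
Let $A$ be an evolution algebra with $d = \dim \Ann A \ge 1$. If $\bAut A$ is
reductive, then $\bAut A \simeq \GL_d \times F$ with $F$ finite.
\end{lemma}

\begin{proof}
The group $U(\QD)$ is trivial, so $E = E_0 + W$ by
Proposition~\ref{prop_Levi}(\ref{Levi_c}). As $W$ is spanned by $|I|$ vectors,
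$$
|I| \le \sum_{i \in I} \dim V_i = \dim W - \dim (E_0 \cap W)
\le |I| - \dim (E_0 \cap W).
$$
Hence $E_0 \cap W = 0$ and $A = \Ann A \oplus A^2$. Both summands are stable
under automorphisms, so $\bAut A = \GL(\Ann A) \times \bAut A^2$. The algebra
$A^2 \simeq A / \Ann A$ is a perfect evolution algebra, and its automorphism
group is finite by~\cite{EL1}.
\end{proof}

\subsection{Reductive groups}

In this subsection $\kk$ is algebraically closed.

\begin{theorem} \label{thm_reductive}
A reductive group $G$ is isomorphic to $\bAut A$ for an evolution algebra $A$
if and only if one of the following holds:
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{R\arabic*}]
\item \label{R1}
$G \simeq \GL_d \times F$ with $d \ge 1$ and $F$ finite;

\item \label{R2}
$G$ has a normal subgroup $K \simeq \Or_{m_1} \times \ldots \times \Or_{m_r}$,
where $r \ge 0$ and all $m_i \ge 1$, such that $(G / K)^0$ is a torus and the
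natural $K$-module $\kk^{m_1} \oplus \ldots \oplus \kk^{m_r}$ extends to a
$G$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G = \bAut A$ be reductive. If $A$ is degenerate, then (\ref{R1}) holds by
Lemma~\ref{lemma_degenerate}. Otherwise Theorem~\ref{thm_structure} gives
$K(\QD) \simeq \prod_i \Or(N_i)$, and $G / K(\QD)$ is monomial. The natural
module $N$ of $K(\QD)$ is a $G$-module by \S\,\ref{subsec_Levi}. Omitting the
zero spaces~$N_i$, we get~(\ref{R2}).

Conversely, suppose that (\ref{R1}) holds. By~\cite{CLTV}, there is a perfect
evolution algebra $A'$ with $\Aut A' \simeq F$. Then $G$ is the automorphism
group of the direct sum of $A'$ and a $d$-dimensional algebra with zero
multiplication.

Suppose that (\ref{R2}) holds. The summands $\kk^{m_i}$ are simple and
pairwise non-isomorphic $K$-modules. Each of them carries a unique, up to a
scalar, $K$-invariant symmetric bilinear form. Since $G$ normalizes~$K$, it
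permutes these summands by similitudes. Choose a nonzero faithful
$G / K$-module~$P$, and equip $V = P \oplus P^*$ with its natural invariant
symmetric form. Let $\QD$ be the non-degenerate datum with blocks
$\kk^{m_1}, \ldots, \kk^{m_r}, V$ and with $W = V$. Then $G$ embeds in
$\Gamma(\QD)$ and $K(\QD) = K$. The group $G / K$ is monomial by
Lemma~\ref{lemma_monomial}, so Theorem~\ref{thm_realization} applies.
\end{proof}

\begin{corollary}
The connected reductive groups of the form $\bAut A$ with $A$ an evolution
algebra are exactly the groups $\GL_d$ and
$$
\SO_{m_1} \times \ldots \times \SO_{m_r} \times \Gm^s
\qquad (m_i \ge 3 \text{ odd},\ s \ge r \ge 0).
$$
In particular, no nontrivial connected semisimple group has this form.
\end{corollary}

\begin{proof}
A connected group satisfying (\ref{R1}) is~$\GL_d$. Let $G$ be connected and
satisfy~(\ref{R2}). Then $G$ preserves each $\kk^{m_i}$, and its image in
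$\GO_{m_i}$ is connected and contains~$\Or_{m_i}$. For even~$m$, an element of
$\GO_m^0$ with multiplier $\lambda$ has determinant $\lambda^{m/2}$, so
$\GO_m^0$ contains no reflections. Hence all $m_i$ are odd.

For odd $m$ one has $\GO_m = \SO_m \times \Gm$. We obtain a homomorphism
$G \to \prod_i \SO_{m_i}$ that is the identity on the normal subgroup~$K^0$.
Therefore $G = K^0 \times T'$, where $T'$ is its kernel. The group $T'$ is
connected, $T' \cap K = \lbrace \pm 1 \rbrace^r$, and
$T' / (T' \cap K) \simeq G / K$ is a torus. So $T'$ is a torus of dimension at
least~$r$. It remains to omit the trivial factors~$\SO_1$.

Conversely, each product in the statement is isomorphic to
$\prod_i \GO_{m_i} \times \Gm^{s - r}$, which satisfies~(\ref{R2}).
\end{proof}

\begin{corollary}
A semisimple Lie algebra is the derivation algebra of an evolution algebra if
and only if it is a direct sum of algebras $\mathfrak{so}_m$ with $m \ge 3$.
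\end{corollary}

\begin{proof}
If $\Der A$ is semisimple, then $G = \bAut A$ is reductive and cannot
satisfy~(\ref{R1}). So (\ref{R2}) holds, the torus $(G / K)^0$ is trivial, and
no $m_i$ equals~$2$. Conversely, every product of orthogonal groups
satisfies~(\ref{R2}).
\end{proof}

\subsection{Compact groups}

In this subsection $\kk = \RR$.

\begin{theorem} \label{thm_compact}
A compact Lie group is isomorphic, as a Lie group, to $\Aut A$ for a real
evolution algebra $A$ if and only if it has the form
\begin{equation} \label{eqn_compact}
\bigl( \Or(m_1) \times \ldots \times \Or(m_r) \bigr) \rtimes F,
\end{equation}
where $r \ge 0$, all $m_i \ge 1$, and $F$ is a finite group acting, not
necessarily faithfully, by permutations of factors of equal size.
\end{theorem}

\begin{proof}
Suppose that $H = \Aut A$ is compact. The closed subgroup $U(\QD)(\RR)$ is
homeomorphic to a real vector space of dimension $\dim U(\QD)$, so $U(\QD)$ is
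trivial. By Lemma~\ref{lemma_degenerate}, $A$ is non-degenerate. Hence
$K = K(\QD)(\RR)$ is the product of the real orthogonal groups of the
spaces~$N_i$. Compactness forces the forms on these spaces to be definite, so
$K \simeq \prod_i \Or(m_i)$, the product being taken over the nonzero~$N_i$.
The group $H / K$ is a compact group of real monomial matrices and is
therefore finite.

Choose an $H$-invariant inner product on~$N$. As it is $K$-invariant, the
spaces $N_i$ are mutually orthogonal, and on each of them it is proportional
to~$b_i$. A choice of orthonormal bases gives a homomorphism
$$
H \to \Bigl( \prod_i \Or(m_i) \Bigr) \rtimes \Sigma,
$$
where $\Sigma$ is the group of permutations of the nonzero spaces $N_i$ that
preserve their dimensions. This homomorphism maps $K$ isomorphically onto the
first factor. So the preimage $F$ of $\Sigma$ is a complement to $K$ in~$H$,
and $H$ has the form~\eqref{eqn_compact}.

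Conversely, the group \eqref{eqn_compact} is the group of real points of the
algebraic group $G = (\prod_i \Or_{m_i}) \rtimes F$ with $F$ constant. Let
$\QD$ be the non-degenerate datum whose blocks are the Euclidean spaces
$\RR^{m_1}, \ldots, \RR^{m_r}$ and the regular representation $\RR[F]$, with
$W = \RR[F]$. Then $G \subset \Gamma(\QD)$ and $K(\QD) = \prod_i \Or_{m_i}$.
The quotient $F$ is monomial, so Theorem~\ref{thm_realization} applies.
\end{proof}

\section{Remarks on further cases} \label{sect_further}

\subsection{Degenerate algebras}

The necessity part of Theorem~\ref{thm_realization} holds for all evolution
algebras, with $\QD$ allowed to be degenerate. However, the construction of
\S\,\ref{subsec_construction} does not carry over to a datum with $E_0 \ne 0$.
Each new block of dimension $m$ contributes only one structure vector, so the
codimension of $\Ann A + A^2$ can grow. This produces additional automorphisms
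$1 + \psi$, as in the proof of Proposition~\ref{prop_Levi}(\ref{Levi_c}). We
leave open the exact list of non-reductive automorphism groups of degenerate
evolution algebras.

\subsection{Characteristic two}

Our lists do not extend to fields of characteristic~$2$. Over such a field,
let $A$ have a natural basis $e_1, \ldots, e_{2n+1}$ with
$e_p^2 = u = e_1 + \ldots + e_{2n+1}$ for all~$p$. Then $xy = b(x, y) u$,
where $b$ is the standard symmetric form. An automorphism is a similitude $g$
of $b$ whose multiplier $\lambda$ satisfies $gu = \lambda u$. As
$b(u, u) = 1$, we get $\lambda^2 = \lambda$ and $\lambda = 1$. The form $b$ is
alternating and non-degenerate on $u^\perp$. Hence $\Aut A$ is the symplectic
group of rank~$n$, which never occurs as $\bAut A$ in characteristic zero.

\end{document}
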